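\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\rot}{rot}

\newtheorem*{teo*}{Informal Statement}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\newtheorem{quest}{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title{Transverse minimal foliations without Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
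\keywords{Anosov flows, pseudo-Anosov flows, transverse foliations, graph manifolds.}

\begin{document}

\begin{abstract}
We construct infinitely many closed orientable $3$-manifolds that carry two transverse minimal foliations with Gromov hyperbolic leaves, but no Anosov flow, and not even a pseudo-Anosov flow. The foliations come from a surgery that can be performed on any transitive Anosov flow in an orientable $3$-manifold. Our examples are graph manifolds, and the corresponding problem for atoroidal manifolds remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

It is not known which closed $3$-manifolds support an Anosov flow. Most obstructions come from the weak stable foliation of the flow, which is taut. The flow has a second weak foliation, transverse to the first, and one may hope that the existence of such a pair characterizes the manifolds in question. The study of transverse taut foliations and of their relation with Anosov flows was proposed by Thurston \cite[\S7]{Thurston}.

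Some hypotheses are needed. Hardorp \cite{Hardorp} built transverse foliations, with Reeb components, on every closed orientable $3$-manifold, and the $3$-torus has transverse minimal linear foliations. For a transitive Anosov flow, both weak foliations are minimal and have Gromov hyperbolic leaves. This leads to the following problem. See \cite{FP1,Potrie} for discussions of it and of its variants.

\begin{quest}\label{q.main}
Let $M$ be a closed $3$-manifold whose fundamental group is not virtually solvable. Suppose that $M$ has two transverse minimal foliations with Gromov hyperbolic leaves. Does $M$ support an Anosov flow?
\end{quest}

The flow cannot always be obtained by intersecting the foliations. Matsumoto and Tsuboi \cite{MT} put the weak foliations of a geodesic flow in a transverse position where their intersection is not Anosov. Other pairs with non Anosov intersection are considered in \cite{BMT,BBP}. As far as we know, none of these constructions has produced minimal foliations with hyperbolic leaves on a manifold without Anosov flows.

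In the positive direction, Fenley and Potrie \cite{FP1} proved that two transverse minimal foliations of the unit tangent bundle of a hyperbolic surface intersect in an Anosov flow unless the intersection has a Reeb surface. They later gave a general criterion for the intersection to be leafwise quasigeodesic \cite{FP2}, and with Barbot they studied the $\RR$-covered case \cite{BaFP}.

The goal of this article is to show the following, made precise in Theorem \ref{teo.main}.

\begin{teo*}
The answer to Question \ref{q.main} is negative, even for orientable manifolds, and even if one only asks for a pseudo-Anosov flow.
\end{teo*}

We start from an Anosov flow and move one of its weak foliations near a periodic orbit until it becomes tangent to the other along two circles. Around these circles the intersection of the foliations consists of closed curves, and the local picture has a free symmetry. This allows us to replace a neighborhood of each circle by a twisted $I$-bundle over the Klein bottle.

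The Klein bottles are also the source of the obstruction. For any pseudo-Anosov flow on the new manifold, they prevent the class of the original orbit from being periodic. For a suitable initial flow, the Milnor--Wood inequality forces that same class to be periodic.

We stress that our manifolds are toroidal and that our foliations are not transversely orientable. We do not settle Question \ref{q.main} under either of the additional assumptions that exclude this, see \S\ref{s.questions}.

\section{Statement of the results}\label{s.results}

All manifolds are connected. A foliation is \emph{minimal} if all its leaves are dense. A minimal foliation of a closed $3$-manifold by surfaces is taut. We use \emph{pseudo-Anosov flow} in the topological sense of \cite{BF1}. Singular orbits have at least three prongs, and there may be none, so smooth and topological Anosov flows are included. Transitivity is not required.

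\subsection{The main result}

\begin{thmintro}\label{teo.main}
There are infinitely many closed orientable graph manifolds $M$, with non virtually solvable fundamental group, satisfying the following.
\begin{enumerate}
\item The manifold $M$ has two transverse minimal $C^1$ foliations with Gromov hyperbolic leaves, whose intersection is orientable.
\item The manifold $M$ supports no pseudo-Anosov flow. In particular, it supports no Anosov flow.
\end{enumerate}
\end{thmintro}

\subsection{Klein surgery}

Let $\phi_t$ be a smooth Anosov flow on a closed orientable $3$-manifold $N$, and let $\gamma$ be a periodic orbit whose weak stable leaf is an annulus. Its weak unstable leaf is then an annulus too. Identify a tubular neighborhood $V$ of $\gamma$ with $D\times\RR/\ZZ$, where $D$ is a disk, using the framing given by the weak stable leaf. Let $h$ be the class of the circles $\{z\}\times\RR/\ZZ$, and let $m$ be an oriented meridian of $V$.

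Choose disjoint closed disks $D_1,D_2$ in the interior of $D$, and set $V_i=D_i\times\RR/\ZZ$ and $T_i=\partial V_i$. Orient the meridians $m_i$ of $V_i$ so that
\begin{equation}\label{eq.meridians}
m=m_1+m_2 \quad\text{in } H_1\big(V\smallsetminus\operatorname{int}(V_1\cup V_2)\big).
\end{equation}
Take coordinates $(\theta,\tau)\in(\RR/\ZZ)^2$ on $T_i$ in which the $\theta$-circles represent $m_i$ and the $\tau$-circles represent $h$. Consider the involution
\begin{equation}\label{eq.iota}
\iota(\theta,\tau)=\big(\theta+\tfrac12+2\tau,\,-\tau\big).
\end{equation}
It has no fixed point, because it adds $\frac12$ to $\theta$ whenever $\tau=-\tau$. It reverses the orientation of $T_i$, so the quotient is a Klein bottle.

\begin{defi}\label{def.surgery}
The \emph{Klein surgery of $N$ along $\gamma$} is the closed manifold obtained from $N\smallsetminus\operatorname{int}(V_1\cup V_2)$ by identifying each point of $T_1\cup T_2$ with its image under $\iota$.
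\end{defi}

Equivalently, each $V_i$ is replaced by a copy $K_i$ of the orientable twisted $I$-bundle over the Klein bottle. The resulting manifold is orientable.

\begin{thmintro}\label{teo.surgery}
If $\phi_t$ is transitive, then the Klein surgery of $N$ along $\gamma$ has two transverse minimal $C^1$ foliations with Gromov hyperbolic leaves, whose intersection is orientable.
\end{thmintro}

\subsection{The obstruction}

In \S\ref{ss.manifolds} we define manifolds $M_n$, for $n\in\ZZ$. One takes the geodesic flow of a genus two surface and an orbit above a separating geodesic. One then performs a Goodman--Fried surgery of coefficient $n$ along that orbit, followed by a Klein surgery. The sign convention for $n$ is fixed in \S\ref{ss.manifolds}.

\begin{thmintro}\label{teo.obstruction}
If $n\geq5$, then $M_n$ supports no pseudo-Anosov flow.
\end{thmintro}

The proof uses the distinction between periodic and free Seifert pieces, and the action of a free piece on the axis of its fiber. These ideas are due to Barbot \cite{Barbot2} and to Barbot and Fenley \cite{BF1,BF2}.

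\subsection{Organization of the paper}

In \S\ref{s.surgery} we prove Theorem \ref{teo.surgery}. In \S\ref{s.pA} we state the results on pseudo-Anosov flows that we need and derive two consequences. Theorems \ref{teo.obstruction} and \ref{teo.main} are proved in \S\ref{s.examples}. Section \ref{s.questions} discusses the remaining cases.

\section{Construction of the foliations}\label{s.surgery}

In this section $\phi_t$, $N$ and $\gamma$ are as in Theorem \ref{teo.surgery}. We denote the weak foliations by $\cF^{ws}$ and $\cF^{wu}$.

\subsection{Coordinates around the periodic orbit}

\begin{lemma}\label{l.coordinates}
There are $a,b>0$ and $C^1$ coordinates $(u,s,t)\in D\times\RR/\ZZ$ on a tubular neighborhood of $\gamma$ in which
\[
T\cF^{ws}=\ker(du+au\,dt),\qquad T\cF^{wu}=\ker(ds-bs\,dt).
\]
The disk $D\subset\RR^2$ can be taken to contain any given compact set.
\end{lemma}

\begin{proof}
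The weak foliations of a smooth Anosov flow in dimension three are $C^{1+\alpha}$ for some $\alpha>0$, see \cite{Hasselblatt}. Their holonomies along $\gamma$ are orientation preserving hyperbolic germs of the line, one contracting and one expanding. Such germs are $C^1$ linearizable \cite{Sternberg}.

Hence the lifted foliations, in the universal cover of a small tubular neighborhood of $\gamma$, are defined by $C^1$ submersions $U$ and $S$ which vanish on the lift of $\gamma$. For a suitable generator $g$ of the deck group, they satisfy $U\circ g=e^aU$ and $S\circ g=e^{-b}S$ with $a,b>0$.

Choose a smooth function $t$ with $t\circ g=t+1$ whose derivative along $\gamma$ does not vanish. Put $u=Ue^{-at}$ and $s=Se^{bt}$. These functions descend to a neighborhood of $\gamma$, and $(u,s,t)$ are coordinates there by transversality. Multiplying $u$ and $s$ by a large constant does not change the two kernels, which gives the last assertion.
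\end{proof}

The circles $\{(0,s)\}\times\RR/\ZZ$ lie in the weak stable leaf of $\gamma$, so these coordinates induce the framing used in Definition \ref{def.surgery}. From now on we write $x=u$ and $y=u+s$, so that $s=y-x$.

\subsection{Creating two circles of tangency}

We now fold the weak unstable leaf of $\gamma$ so that it crosses the weak stable leaf along three circles. A similar folding, performed along a whole torus, underlies the example of \cite{MT}.

Choose a smooth function $p\colon\RR\to\RR$ such that:
\begin{itemize}
\item $p(y)=y$ for $|y|\geq2$, and $|p(y)|\leq2$ for $|y|\leq2$;
\item $p$ has exactly two critical points $y_1<y_2$, both nondegenerate, and $p(y_1)>0>p(y_2)$.
\end{itemize}
Choose also a smooth compactly supported function $\beta\colon\RR\to[0,1]$, equal to $1$ on $[-10,10]$, with $|\beta'|\leq\frac18$. Define
\[
q(x,y)=y-x+\beta(x)\big(p(y)-y\big).
\]
Since $|p(y)-y|\leq4$, we have $q_x\leq-\frac12$ everywhere. Therefore
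\[
\psi(x,y)=\big(y-q(x,y),\,y\big)
\]
is a compactly supported diffeomorphism of $\RR^2$, and $s\circ\psi=q$.

Take $D$ so large that its interior contains the support of $\psi$. Extend $\psi\times\mathrm{id}$ by the identity to a $C^1$ diffeomorphism $\Psi$ of $N$, and put
\[
\cG_1=\cF^{ws},\qquad \cG_2=\Psi^{-1}(\cF^{wu}).
\]
Both foliations are minimal, because $\phi_t$ is transitive. They are transverse outside $V$. In $V$ they are defined by the forms
\[
\alpha_1=dx+ax\,dt,\qquad \alpha_2=dq-bq\,dt.
\]

\begin{lemma}\label{l.tangencies}
The foliations $\cG_1$ and $\cG_2$ are tangent exactly along the two circles $\{z_i\}\times\RR/\ZZ$, where
\[
z_i=\Big(\frac{b}{a+b}\,p(y_i),\,y_i\Big),\qquad i=1,2.
\]
Neither $x$ nor $q$ vanishes at $z_i$, and $z_i$ is a nondegenerate local maximum of
\[
G=\frac1a\log|x|+\frac1b\log|q|.
\]
\end{lemma}

\begin{proof}
The forms $\alpha_1$ and $\alpha_2$ are proportional if and only if
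\begin{equation}\label{eq.tangency}
q_y=0\quad\text{and}\quad bq+axq_x=0.
\end{equation}
The first equation forces $|y|<2$. In that strip, $q+x$ is a convex combination of $y$ and $p(y)$, so $|q+x|\leq2$.

If $|x|\geq10$, it follows that $q$ and $xq_x$ both have the sign of $-x$, and the second equation fails. If $|x|<10$, then $q=p(y)-x$, and \eqref{eq.tangency} becomes $p'(y)=0$ and $bp(y)=(a+b)x$. The solutions are $z_1$ and $z_2$, and $q(z_i)=\frac{a}{a+b}p(y_i)\neq0$.

Near $z_i$ we have $G_x=\frac1{ax}-\frac1{bq}$ and $G_y=\frac{p'(y)}{bq}$, and both vanish at $z_i$. At that point,
\[
G_{xx}=-\frac1{ax^2}-\frac1{bq^2}<0,\qquad G_{xy}=0,\qquad G_{yy}=\frac{p''(y_i)}{bq}<0.
\]
The last inequality holds because $p$ has a positive local maximum at $y_1$ and a negative local minimum at $y_2$.
\end{proof}

\subsection{Removing the tangencies}

By the Morse lemma, we can take for $D_i$ a small closed disk around $z_i$ bounded by a regular level curve $\{G=c_i\}$. We take it so small that $x$ and $q$ do not vanish on a neighborhood of $D_i$. On a neighborhood of $V_i$, define
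\[
\tau=t+\frac1a\log|x|\in\RR/\ZZ,\qquad r=G-c_i.
\]
A direct computation gives
\begin{equation}\label{eq.normalform}
\alpha_1=ax\,d\tau,\qquad \alpha_2=-bq\,d(\tau-r).
\end{equation}
In particular, each of $\cG_1$ and $\cG_2$ restricts to a product foliation of $V_i$ by meridian disks.

Complete $r$ to coordinates $(\theta,r)\in\RR/\ZZ\times(-\varepsilon,\varepsilon)$ around $\partial D_i$, with $\theta$ oriented like $m_i$. Then $(\theta,\tau,r)$ are coordinates on a two-sided collar $C_i$ of $T_i$, and the exterior of $V_i$ is the side $r<0$. The $\tau$-circles represent $h$. The $\theta$-circles represent $m_i$, because $\tau-t$ is a real valued function. The involution \eqref{eq.iota} extends to the free involution
\[
\hat\iota(\theta,\tau,r)=\big(\theta+\tfrac12+2\tau,\,-\tau,\,-r\big)
\]
of $C_i$, which satisfies
\begin{equation}\label{eq.symmetry}
\hat\iota^*d\tau=-d\tau,\qquad \hat\iota^*d(\tau-r)=-d(\tau-r),\qquad \hat\iota_*\partial_\theta=\partial_\theta.
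\end{equation}

\subsection{Proof of Theorem \ref{teo.surgery}}

The Klein surgery $M$ is the union of the open set $N\smallsetminus(V_1\cup V_2)$ and the two quotients $C_i/\hat\iota$, glued along the sets $\{-\varepsilon<r<0\}$. This gives $M$ a $C^1$ structure, and hence a compatible smooth one.

By \eqref{eq.normalform} and \eqref{eq.symmetry}, the involution $\hat\iota$ preserves each of $\cG_1$ and $\cG_2$. They therefore induce $C^1$ foliations $\cF_1$ and $\cF_2$ of $M$. These are transverse by Lemma \ref{l.tangencies}.

\emph{Minimality.} Let $N'=N\smallsetminus\operatorname{int}(V_1\cup V_2)$, and let $L$ be a leaf of $\cG_j$. It meets $V_1\cup V_2$ in a family of disjoint closed disks, which is locally finite in $L$. Hence $L\cap N'$ is connected. It is dense in $N'$, since $L$ is dense in $N$. Every leaf of $\cF_j$ contains the image of such a set under the quotient map $N'\to M$, so it is dense in $M$.

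\emph{Hyperbolicity of the leaves.} A nonzero transverse invariant measure for a minimal foliation has full support. Each $\cF_j$ has a closed curve with contracting holonomy: take a circle $\{z\}\times\RR/\ZZ$ with $x(z)=q(z)=0$, which is disjoint from $V_1\cup V_2$. This is incompatible with a locally finite invariant measure of full support. So $\cF_j$ has no transverse invariant measure, and its leaves are Gromov hyperbolic by Candel's theorem \cite{Candel}. (See \cite{Calegari} for the reduction to smooth leaves.)

\emph{Orientability of the intersection.} In $V\cap N'$, the line field $T\cG_1\cap T\cG_2$ is oriented by $\alpha_1\wedge\alpha_2$ together with an orientation of $V$. Near the connected surface $\partial V$ this line field is tangent to $\phi_t$. We can thus choose the orientation of $V$ so that the two directions agree there. This orients the line field on all of $N'$. On $C_i$ it is spanned by $\partial_\theta$, which $\hat\iota$ preserves, so the orientation descends to $M$. \qed

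\section{Some results about pseudo-Anosov flows}\label{s.pA}

In this section $\Phi$ is a pseudo-Anosov flow on a closed $3$-manifold whose fundamental group $\Gamma$ is not virtually solvable. We write $\cO$ for the orbit space of the lifted flow, and $\cL$ for the leaf space of its weak stable foliation. The group $\Gamma$ acts on both.

\subsection{Background}

A \emph{lozenge} in $\cO$ is an ideal quadrilateral with two corners, two stable sides and two unstable sides. A \emph{chain of lozenges} is a family of lozenges in which any two are joined by a finite sequence of members, each sharing a corner with the next. We refer to \cite[\S2]{BF1} for the full definitions. We will use these objects only through the following statement, which collects results of Barbot and Fenley.

\begin{teo}\label{teo.background}
The following properties hold.
\begin{enumerate}
\item\label{it.stab} The stabilizer of a point of $\cO$ or of $\cL$ is trivial or infinite cyclic. An element of $\Gamma$ fixes a point of $\cL$ if and only if it fixes a point of $\cO$.
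\item\label{it.chain} Let $g\in\Gamma$ be nontrivial. If at least two points of $\cO$ are fixed by nontrivial powers of $g$, then the set of all such points is the set of corners of a chain of lozenges.
\item\label{it.Z2} A subgroup $A\cong\ZZ^2$ of $\Gamma$ preserves a chain of lozenges. Every $A$-invariant chain contains a minimal $A$-invariant chain, which is a bi-infinite sequence of lozenges. There are at most two minimal $A$-invariant chains. If there are two, then consecutive lozenges share a stable side in one of them, and an unstable side in the other.
\item\label{it.branch} Two points of $\cL$, together with the points separating them, form a finite union of compact intervals, consecutive in the separation order. If an embedded ray in $\cL$ converges, then its set of limits has a linear order, natural up to reversal, for which it is isomorphic to an interval of $\ZZ$.
\item\label{it.axis} Suppose that $g\in\Gamma$ fixes no point of $\cL$. Then its \emph{axis}
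\[
\cA(g)=\{x\in\cL : gx \text{ separates } x \text{ from } g^2x\}
\]
is nonempty and linearly ordered by separation, and $g$ translates along it. The axis is either an embedded line or the union of a bi-infinite sequence of consecutive disjoint compact intervals.
\end{enumerate}
\end{teo}

Items \ref{it.stab}, \ref{it.chain} and \ref{it.branch} can be found in \cite{Fenley1,Fenley2,Fenley3} and are recalled in \cite{BF1}. For item \ref{it.Z2} see \cite[\S5]{BF1}, which extends \cite{Barbot1,Fenley3}. The case of two minimal chains is that of a \emph{scalloped region}. Item \ref{it.axis} is from \cite{Barbot3,Fenley3}.

\begin{defi}
A nontrivial element of $\Gamma$ is \emph{periodic} if one of its nontrivial powers fixes a point of $\cO$. A \emph{slope} of a subgroup $A\cong\ZZ^2$ is a maximal cyclic subgroup of $A$. It is \emph{periodic} if its generator is.
\end{defi}

Being periodic is invariant under conjugation in $\Gamma$.

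\subsection{Periodic slopes}

\begin{lemma}\label{l.slopes}
Every subgroup $A\cong\ZZ^2$ of $\Gamma$ has a periodic slope. Each periodic slope of $A$ is invariant under the normalizer of $A$.
\end{lemma}

\begin{proof}
Let $\cC$ be a minimal $A$-invariant chain. The group $A$ acts on its bi-infinite sequence of corners, preserving adjacency. The infinite dihedral group contains no copy of $\ZZ^2$, so some nontrivial element of $A$ fixes every corner. By Theorem \ref{teo.background}\ref{it.stab}, the elements of $A$ that fix at least one corner of $\cC$ then all lie in a single slope $\sigma(\cC)$. This slope is periodic.

Conversely, let $g\in A$ be periodic. The set of points fixed by nontrivial powers of $g$ is $A$-invariant, and it is not a single point because $A$ is not cyclic. By items \ref{it.chain} and \ref{it.Z2}, it contains the corners of a minimal $A$-invariant chain $\cC$. So $g\in\sigma(\cC)$.

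The normalizer of $A$ permutes the minimal $A$-invariant chains, and it sends stable leaves to stable leaves. By the last assertion of item \ref{it.Z2}, it preserves each of these chains, and hence each slope $\sigma(\cC)$.
\end{proof}

\subsection{Translation numbers}

Let $\rot$ denote the translation number on the group of homeomorphisms of $\RR$ commuting with the unit translation. It is invariant under conjugation, and it is a homomorphism on abelian subgroups. It also satisfies the inequality behind the Milnor--Wood bound (see \cite{Wood,EHN}):
\begin{equation}\label{eq.defect}
|\rot(gg')-\rot(g)-\rot(g')|\leq1.
\end{equation}
In particular, the translation number of a commutator lies in $[-1,1]$.

The next lemma is essentially contained in \cite{Barbot2,BF2}. We include a proof in the form that we need.

\begin{lemma}\label{l.line}
Let $H<\Gamma$ contain a nonabelian free group, and let $c$ be a nontrivial central element of $H$ which is not periodic. Then $H$ acts on $\RR$ so that $c$ is the unit translation and every periodic element of $H$ has translation number zero.
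\end{lemma}

\begin{proof}
The element $c$ fixes no point of $\cL$. Since it is central, $H$ preserves $\cA=\cA(c)$ and its order.

Suppose that $\cA$ is a union of disjoint compact intervals indexed by $\ZZ$. Then $H$ acts on the indices by translations. The kernel fixes the endpoints of the intervals, so it is cyclic. Thus $H$ is solvable, a contradiction. Hence $\cA$ is a line, which we parametrize so that $c$ is the unit translation.

Neither end of $\cA$ converges in $\cL$. Otherwise $H$ preserves the set of limits of that end. By Theorem \ref{teo.background}\ref{it.branch}, the action on this set factors through a subgroup of the infinite dihedral group. Its kernel is cyclic, so $H$ is again solvable.

Now let $g\in H$ be periodic. After replacing $g$ by a power, we may assume that it fixes a point $x\in\cL$. It is enough to show that $g$ fixes a point of $\cA$, so suppose that $x\notin\cA$. Let $I$ be the set of those $z\in\cA$ that separate $x$ from the points of $\cA$ preceding $z$. This is a $g$-invariant initial interval of $\cA$.

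Fix $z_0\in\cA$. If $I=\cA$, then every point of $\cA$ after $z_0$ separates $z_0$ from $x$. By Theorem \ref{teo.background}\ref{it.branch}, the positive end of $\cA$ then converges, which is impossible. If $I$ is empty, then every $z\in\cA$ separates $x$ from the points following $z$, and the negative end converges for the same reason. So $I$ has an endpoint in $\cA$, and $g$ fixes it.
\end{proof}

\section{The examples. Proofs of Theorems \ref{teo.obstruction} and \ref{teo.main}}\label{s.examples}

\subsection{The manifolds $M_n$}\label{ss.manifolds}

Let $\Sigma$ be a closed oriented hyperbolic surface of genus two, and let $\delta$ be an oriented separating simple closed geodesic. Let $T\subset T^1\Sigma$ be the torus above $\delta$, and let $\gamma_0\subset T$ be the corresponding orbit of the geodesic flow. The weak stable foliation is transverse to $T$, so it induces on $\gamma_0$ the same framing as $T$. Write
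\[
T^1\Sigma=Q_1\cup\big(T\times[-1,1]\big)\cup Q_2,
\]
where each $Q_j$ is the unit tangent bundle of a one-holed torus. Then $\pi_1(Q_j)=F_2\times\langle f_j\rangle$, where $f_j$ is the oriented circle fiber and $F_2$ is free of rank two. The group $\pi_1(\partial Q_j)$ has basis $(h,f_j)$, where $h$ is the class of $\gamma_0$.

By the Poincar\'e--Hopf formula, the tangent vector to the oriented boundary of a one-holed torus has winding number $-1$ with respect to a nonvanishing vector field. The boundary itself is a commutator. The orientation of $\delta$ agrees with the boundary orientation on one side and is opposite to it on the other. We can therefore label the two sides so that
\begin{equation}\label{eq.commutators}
h=\kappa_1f_1\ \text{ in }\pi_1(Q_1),\qquad h=\kappa_2f_2^{-1}\ \text{ in }\pi_1(Q_2),
\end{equation}
where each $\kappa_j$ is a single commutator.

The complement $P_0$ of an open tubular neighborhood of $\gamma_0$ in $T\times[-1,1]$ is the product of a pair of pants and a circle of class $h$. Orient the meridian $\mu$ of $\gamma_0$ so that $\mu=f_1-f_2$ in $H_1(P_0)$. Let $N_n$ be the Dehn filling of $Q_1\cup P_0\cup Q_2$ whose new meridian is
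\begin{equation}\label{eq.filling}
m=\mu+nh.
\end{equation}

Fried's surgery \cite{Fried} (see also \cite{Goodman}) gives a transitive topological Anosov flow on $N_n$. The core $\gamma$ of the filling solid torus is a periodic orbit, and its weak stable leaf is an annulus inducing the framing $h$. Shannon \cite{Shannon} proved that every transitive topological Anosov flow is orbit equivalent to a smooth Anosov flow, so we may assume that the flow is smooth.

We define $M_n$ as the Klein surgery of $N_n$ along $\gamma$, with $V$ the filling solid torus. It decomposes along tori as
\[
M_n=Q_1\cup Q_2\cup P\cup K_1\cup K_2,\qquad
P=P_0\cup\big(V\smallsetminus\operatorname{int}(V_1\cup V_2)\big).
\]
Here $P$ is the product of a four-holed sphere and a circle of class $h$. Each of the four tori is $\pi_1$-injective in both adjacent pieces, so the fundamental group of every piece injects in $\pi_1(M_n)$. In particular, $\pi_1(M_n)$ is not virtually solvable. Equations \eqref{eq.meridians} and \eqref{eq.filling} give
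\begin{equation}\label{eq.relation}
f_1-f_2-m_1-m_2=-nh\quad\text{in }H_1(P).
\end{equation}

\subsection{Proof of Theorem \ref{teo.obstruction}}

Suppose that $M_n$ supports a pseudo-Anosov flow. We show that $n\leq4$. The word \emph{periodic} now refers to this flow.

\begin{claim}\label{c.klein}
The class $h$ is not periodic. For each $i\in\{1,2\}$, at least one of $m_i$ and $h-m_i$ is periodic.
\end{claim}

\begin{proof}
The group $\pi_1(K_i)$ normalizes its index two subgroup $\pi_1(T_i)$. The elements outside this subgroup act on it by $\iota_*$, and \eqref{eq.iota} gives
\[
\iota_*m_i=m_i,\qquad \iota_*h=2m_i-h.
\]
The only slopes invariant under $\iota_*$ are those generated by $m_i$ and by $h-m_i$. Lemma \ref{l.slopes} gives both assertions.
\end{proof}

We can thus apply Lemma \ref{l.line} to $\pi_1(P)$ and its central element $h$. Denote the resulting translation number by $\rot$. It is a homomorphism on each boundary group, it vanishes on periodic elements, and $\rot(h)=1$. By Claim \ref{c.klein},
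\begin{equation}\label{eq.rotm}
\rot(m_1),\ \rot(m_2)\in\{0,1\}.
\end{equation}

\begin{claim}\label{c.signs}
We have $\rot(f_1)\geq0$ and $\rot(f_2)\leq0$.
\end{claim}

\begin{proof}
Fix $j\in\{1,2\}$. If $f_j$ is periodic, then $\rot(f_j)=0$ and we are done. Otherwise apply Lemma \ref{l.line} to $\pi_1(Q_j)$ and $f_j$, and call $\rot_j$ the resulting translation number. Commutators have translation number in $[-1,1]$. So \eqref{eq.commutators} shows that $\rho=\rot_j(h)$ belongs to $[0,2]$ if $j=1$, and to $[-2,0]$ if $j=2$.

By Lemma \ref{l.slopes}, the group $\pi_1(\partial Q_j)$ contains a periodic element $kh+lf_j$. We have $l\neq0$, because $h$ is not periodic. This element lies in both $\pi_1(Q_j)$ and $\pi_1(P)$, so both translation numbers vanish on it:
\[
k\rho+l=0,\qquad k+l\rot(f_j)=0.
\]
Hence $\rho\neq0$ and $\rot(f_j)=1/\rho$, which has the required sign.
\end{proof}

Choose a section of $P$, and let $d_1,\dots,d_4$ represent its boundary components, with $d_1d_2d_3d_4=1$. Applying \eqref{eq.defect} twice gives
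\[
\Big|\sum_{i=1}^4\rot(d_i)\Big|\leq2.
\]
The classes $f_1$, $-f_2$, $-m_1$ and $-m_2$ lie on the four different boundary tori, and each meets the fiber once. In some order they are therefore of the form $\epsilon_id_i+k_ih$, with $\epsilon_i=\pm1$. By \eqref{eq.relation}, the signs $\epsilon_i$ are all equal and $\sum_ik_i=-n$. It follows that
\[
\rot(f_1)-\rot(f_2)-\rot(m_1)-\rot(m_2)\leq2-n.
\]
The left hand side is at least $-2$, by \eqref{eq.rotm} and Claim \ref{c.signs}. Therefore $n\leq4$. \qed

\subsection{Proof of Theorem \ref{teo.main}}

By Theorems \ref{teo.surgery} and \ref{teo.obstruction}, the manifolds $M_n$ with $n\geq5$ have all the required properties. It remains to distinguish them.

The group $H_1(K_i)$ is generated by $h$ and a class $e_i$ with $m_i=2e_i$, subject to the relation $2(h-m_i)=0$. By \eqref{eq.commutators}, we have $f_1=h$ and $f_2=-h$ in $H_1(M_n)$. The Mayer--Vietoris sequence and \eqref{eq.relation} then show that $H_1(M_n)$ is the direct sum of $\ZZ^4$ and the abelian group with generators $h,e_1,e_2$ and relations
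\[
(n+2)h=2e_1+2e_2,\qquad 2h=4e_1,\qquad 2h=4e_2.
\]
The determinant of this presentation is $16n$. So the torsion subgroup of $H_1(M_n)$ has order $16n$, and these manifolds are pairwise nonhomeomorphic. \qed

\section{Further remarks and questions}\label{s.questions}

\begin{remark}
The foliations of Theorem \ref{teo.surgery} have Reeb surfaces, as in \cite{MT,FP1}. On the part $\{x=0\}$ of a leaf of $\cF_1$, the intersection with $\cF_2$ is defined by $dp-bp\,dt$. This gives a Reeb annulus between any two consecutive zeros of $p$.

Moreover, the $\theta$-circles of the collars $C_i$ lie in leaves of both foliations and have infinite order in $\pi_1(M_n)$. So uncountably many leaves are not simply connected. Consequently, no lift of $\cF_1$ or $\cF_2$ to a finite cover of $M_n$ is homeomorphic to a weak foliation of an Anosov flow.
\end{remark}

By \eqref{eq.symmetry}, the Klein surgery reverses the transverse orientations of both foliations. Passing to a cover that restores them replaces each Klein bottle by a torus, and the proof of Claim \ref{c.klein} no longer applies.

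\begin{quest}
Does Question \ref{q.main} have a positive answer when $M$ is orientable and both foliations are transversely orientable?
\end{quest}

The Klein bottles in $M_n$ are saturated by the intersection foliation. No periodic orbit of that foliation crosses them, so further surgeries along periodic orbits disjoint from them leave them in place. The atoroidal case seems to need a different idea.

\begin{quest}
Does every closed hyperbolic $3$-manifold with two transverse taut foliations support an Anosov flow?
\end{quest}

\end{document}
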